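\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Foliations, L-spaces and Jankins--Neumann inequalities for braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analogue of the Jankins--Neumann inequalities for the exterior of an arbitrary closed braid together with its axis. It applies to the Dehn fillings whose multislopes are close to that of the punctured disk fibre, and it involves only homological data. First we show that the inequalities produce a co-oriented taut foliation. Then we show that they are sharp in every orthant about the fibre multislope which contains an open set of L-space fillings. Consequently, a filling in such an orthant admits a co-oriented taut foliation if and only if it is not an L-space. We also obtain taut foliations on all planar open books with sufficiently large boundary twisting, provided that each sign occurs at least twice.
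\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture \cite{BGW, Ju} predicts that three conditions on an irreducible rational homology $3$-sphere coincide: it admits a co-oriented taut foliation, its fundamental group is left-orderable, and it is not a Heegaard Floer L-space. The first condition implies the third \cite{OS1, Bo, KR}. For graph manifolds the first two were shown to be equivalent by Boyer and Clay \cite{BC}, and the proof of the conjecture was completed in \cite{HRRW}.

The graph manifold case rests on an exact agreement between two computations. The fillings of a product $P\times S^1$, with $P$ planar, which carry horizontal foliations are described by the inequalities of Jankins, Neumann and Naimi \cite{JN, Na}, and the same inequalities describe the fillings which are not L-spaces \cite{LS}. The region they define is bounded by a staircase whose corners accumulate at the multislope of $P$. For hyperbolic manifolds, sharp results have been obtained for particular families of knots and links; see for instance \cite{Kr, Nie, Sa}. Massoni and Zung \cite{MZ} have recently shown that the multislopes of foliations transverse to a fixed flow form staircases quite generally, and have raised the problem of comparing them with the set of non-L-space fillings.

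In this paper we make such a comparison, near the multislope of the fibre, when the product is replaced by the exterior of an arbitrary braid. Let $\beta$ be a braid on $m\geq 2$ strands. Let $K_1,\ldots,K_r$ be the components of its closure, $K_0$ its axis, and $M$ the exterior of $K_0\cup\cdots\cup K_r$ in $S^3$. Then $M$ fibres over the circle with fibre an $m$-punctured disk $P$. The boundary torus $T_i$ around $K_i$ contains $w_i$ components of $\partial P$, where $w_0=1$. Let $\lambda_i\in H_1(T_i)$ be the class of one of them. Let $h_0$ be the meridian of $K_0$ and, for $i\geq1$, let $h_i$ be the blackboard longitude of $K_i$. For $s_*=(s_0,\ldots,s_r)\in\mathbb Q^{r+1}$ we write $W(s_*)$ for the Dehn filling of $M$ along the slopes $[\lambda_i+s_ih_i]$. Thus $W(0)\cong S^1\times S^2$. An \emph{orthant} of $(-\delta,\delta)^{r+1}$ is a component of the complement of the coordinate hyperplanes.

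\begin{theorem}\label{main}
For each braid $\beta$ there is a $\delta>0$ with the following property. Let $O$ be an orthant of $(-\delta,\delta)^{r+1}$, and suppose that the rational points of some non-empty open subset of $O$ all yield L-spaces. Then for every rational $s_*\in O$ the following statements are equivalent.

$(1)$ $W(s_*)$ admits a co-oriented taut foliation.

$(2)$ $W(s_*)$ is not an L-space.
\end{theorem}

We can also say which fillings these are. Set $\epsilon_0=-1$ and $\epsilon_i=1$ for $i\geq1$, and consider the following inequalities for a class $n\in H^1(M;\Z)$:
\begin{equation}\label{JN}
n(\lambda_i)+s_i\,n(h_i)<\epsilon_i\qquad(0\leq i\leq r).
\end{equation}
For the trivial braid they are a form of the Jankins--Neumann inequalities (Example \ref{trivial}).

\begin{theorem}\label{criterion}
For each braid $\beta$ there are $N_0,\delta>0$ such that the following hold for rational $s_*\in(-\delta,\delta)^{r+1}$.

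$(1)$ Suppose that \eqref{JN} has a solution with $\max_i n(h_i)\geq N_0$ and a solution with $\min_i n(h_i)\leq-N_0$. Then $W(s_*)$ admits a co-oriented taut foliation transverse to the cores of the filling tori.

$(2)$ If $s_*$ lies in an orthant satisfying the hypothesis of Theorem \ref{main} and $W(s_*)$ is not an L-space, then \eqref{JN} has two such solutions.
\end{theorem}

Part (1) has no Floer-theoretic hypothesis. Here is one of its consequences. For an orthant $O$, let $w_+(O)$ be the sum of the $w_i$ over the coordinates which are positive on $O$, and define $w_-(O)$ similarly.

\begin{corollary}\label{signs}
If $\delta$ is small, $w_+(O)\geq2$ and $w_-(O)\geq2$, then $W(s_*)$ admits a co-oriented taut foliation for each rational $s_*\in O$.

In particular, let $f$ be any diffeomorphism of a compact planar surface $P$ which is the identity on $\partial P$, and let $D_0,\ldots,D_r$ be the boundary Dehn twists. If all the $|k_i|$ are sufficiently large, at least two of the $k_i$ are positive, and at least two are negative, then the manifold with open book $(P,fD_0^{k_0}\cdots D_r^{k_r})$ admits a co-oriented taut foliation.
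\end{corollary}

When the closure of $\beta$ is a knot, the staircase depends only on the number of strands and the writhe. Let $\Delta^2$ denote the full twist.

\begin{corollary}\label{twist}
Suppose that $r=1$, that $\beta$ has writhe $e$, and that the closure of $\beta\Delta^{2k}$ has a positive L-space surgery for infinitely many $k>0$. If $\delta$ is small, then for rational $-\delta<s_0<0<s_1<\delta$ the following statements are equivalent.

$(1)$ $W(s_*)$ admits a co-oriented taut foliation.

$(2)$ $W(s_*)$ is not an L-space.

$(3)$ There are integers $A\geq0$ and $N>0$ such that $-s_0N>mA+1$ and $s_1(mN+eA)<A+1$.
\end{corollary}

These results fall well short of the L-space conjecture, even for the fillings of a single $M$. They are local, with $\delta$ depending on $\beta$. They do not address left-orderability. They also leave open the orthants which satisfy neither the hypothesis of Theorem \ref{main} nor that of Corollary \ref{signs}.

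Our strategy has two parts. A solution of \eqref{JN} determines a plane field on $W(s_*)$, possibly singular along the cores, which contains a fixed volume-preserving flow. When $|n(h_i)|$ is large the plane field turns monotonically about the flow, and can be tilted to a contact structure transverse to it. The two solutions give contact structures of opposite signs, and a theorem of Massoni \cite{Ma1} converts them into a foliation. In the other direction, J.~and S.~D.~Rasmussen \cite{RR} describe the endpoints of an interval of L-space slopes in terms of Turaev torsion. We lift their description to the Alexander polynomial of $M$ and use McMullen's norm inequality \cite{Mc} to extract a solution of \eqref{JN}.

The use of contact structures tangent to a flow is modelled on the work of Giroux \cite{Gi} and Massot \cite{Mt} on circle bundles and Seifert manifolds. The idea of studying Dehn fillings through pairs of contact structures transverse to one flow is due to Massoni and Zung \cite{Zu, MZ}. Related existence results for fillings of surface bundles were obtained with branched surfaces by Roberts \cite{Ro} and Zhao \cite{Zh}.

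\begin{question}
Are the fundamental groups of the manifolds in Theorem \ref{criterion}(1) left-orderable?
\end{question}

\begin{question}
Is there a version of Theorem \ref{main} near an $S^1\times S^2$ filling of a manifold which is not a braid exterior?
\end{question}

The paper is organised as follows. Notation and some elementary estimates are collected in \S\ref{notation}. Foliations are constructed in \S\ref{foliations}, where Theorem \ref{criterion}(1) and Corollary \ref{signs} are proved. In \S\ref{lspaces} we pass from L-spaces to solutions of \eqref{JN}. The remaining results are proved in \S\ref{proofs}, and \S\ref{examples} contains examples.

\section{Assumptions and notation}\label{notation}

\subsection{Braid exteriors}
We regard $M$ as the complement of a neighbourhood of the closed braid in $D^2\times\R/\Z$. Here $D^2\subset\mathbb C$ has coordinate $z$ and $\R/\Z$ has coordinate $t$. We assume that the holes in each fibre are round disks of radius $c$ centred on the strands. A collar of $T_i$ has coordinates $(\rho,x,y)\in(-\rho_0,0]\times(\R/\Z)^2$, with $T_i=\{\rho=0\}$ and $t=w_iy$, in which
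$$z=e^{2\pi(\rho+\mathrm ix)}\quad(i=0),\qquad z-\gamma_i(y)=c\,e^{-2\pi(\rho+\mathrm ix)}\quad(i\geq1).$$
Here $y\mapsto(\gamma_i(y),w_iy)$ parametrises $K_i$. The $x$-circle represents $\lambda_i$, oriented as a component of $\partial P$, and the $y$-circle represents $h_i$. The orientation of $M$ is $d\rho\wedge dx\wedge dy$ in every collar.

The group $H_1(M)$ is free with basis $h_0,\lambda_1,\ldots,\lambda_r$, and
\begin{equation}\label{relations}
\sum_i w_i\lambda_i=0,\qquad \sum_i w_i=m+1,\qquad\sum_i w_i\epsilon_i=m-1.
\end{equation}
Let $\theta\in H^1(M;\Z)$ be the class of $dt$. Then $\theta(h_i)=w_i$, and the kernel of $\theta$ is generated by the $\lambda_i$. A surface dual to $n\in H^1(M;\Z)$ meets $T_i$ in the class $n(h_i)\lambda_i-n(\lambda_i)h_i$. The exact sequence of $(M,\partial M)$ therefore gives the following.

\begin{lemma}\label{duality}
If $p_i,q_i$ are integers with $\sum_i(q_i\lambda_i+p_ih_i)=0$ in $H_1(M)$, then there is an $n\in H^1(M;\Z)$ with $n(h_i)=q_i$ and $n(\lambda_i)=-p_i$ for all $i$. \qed
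\end{lemma}

\subsection{A flow and some forms}\label{flow}
Choose a vector field $X$ on $M$ with $dt(X)=1$ which equals $w_i^{-1}\partial_y$ in the collars. Its return map $P\to P$ preserves $d\rho\wedge dx$ near $\partial P$. Extend this form to an area form on $P$. By Moser's theorem we can modify $X$ away from $\partial M$ so that the return map preserves the area form. There is then a closed $2$-form $\omega$ on $M$ which is positive on the fibres, satisfies $\iota_X\omega=0$, and equals $d\rho\wedge dx$ in the (possibly smaller) collars.

Choose closed $1$-forms $\nu_n$ representing the classes $n\in H^1(M;\R)$, depending linearly on $n$, such that $\nu_\theta=dt$ and
$$\nu_n=n(\lambda_i)\,dx+n(h_i)\,dy$$
in the collar of $T_i$. In that collar $\nu_n(X)=n(h_i)/w_i$.

Let $\psi$ be the complex-valued $1$-form on $M$ which vanishes on $X$ and restricts to $dz$ on each fibre. In the collar of $T_i$,
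\begin{equation}\label{psi}
\psi=f_i(\rho)\,e^{-2\pi\mathrm i\epsilon_ix}(d\rho+\mathrm i\,dx),
\end{equation}
where $f_i$ is real and nowhere zero. The form $\Omega=dt\wedge\re\psi\wedge\im\psi$ is a positive volume form. Fix $C_0>0$ such that
\begin{equation}\label{C0}
\bigl|\re(u\psi)\wedge\re(u\,d\psi)\bigr|\leq2\pi C_0\,\Omega
\end{equation}
at every point of $M$ and for every unit complex number $u$.

\subsection{Jankins--Neumann classes}

\begin{lemma}\label{estimates}
There are $\delta_0,N_0>0$ such that the following hold whenever $|s_i|<\delta_0$ for all $i$.

$(1)$ Suppose that $n\in H^1(M;\R)$ satisfies \eqref{JN} and that $\pm n(h_j)\geq N_0$ for some $j$. Then $\pm\nu_n(X)>C_0$ throughout $M$. In particular $\pm n(h_i)>0$ for all $i$.

$(2)$ For each $j$, the classes $n\in H^1(M;\R)$ with $n(\lambda_i+s_ih_i)=0$ for all $i\neq j$ form a line. It is spanned by a class which is positive on every $h_i$.
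\end{lemma}

\begin{proof}
Write $N=n(h_0)$ and $\|n\|=\max_i|n(\lambda_i)|$. The class $n-N\theta$ depends linearly on the $n(\lambda_i)$, so there is a $C_1\geq1$ with $|\nu_n(X)-N|\leq C_1\|n\|$ on $M$. Hence $|n(h_i)|\leq m(|N|+C_1\|n\|)$ for all $i$. Put $\delta_0=1/(8m^2C_1)$.

If \eqref{JN} holds, then $n(\lambda_i)\leq1+\delta_0m(|N|+C_1\|n\|)$ for all $i$. Also $\|n\|\leq m\max_in(\lambda_i)$ by \eqref{relations}. These combine to give
$$C_1\|n\|\leq\tfrac17\,(8mC_1+|N|).$$
So if one value of $|\nu_n(X)|$ is sufficiently large, then $|N|$ is large, and $\nu_n(X)$ has constant sign and absolute value greater than $C_0$. As $n(h_j)/w_j$ is a value of $\nu_n(X)$, this proves (1).

In case (2) we have $|n(\lambda_i)|\leq\delta_0m(|N|+C_1\|n\|)$ for $i\neq j$, and \eqref{relations} bounds $|n(\lambda_j)|$ by $m$ times this quantity. Hence $C_1\|n\|\leq|N|/7$. A non-zero solution therefore has $N\neq0$, and each $n(h_i)$ has the sign of $N$. Since we have imposed $r$ linear conditions on a space of dimension $r+1$, the solutions form a line.
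\end{proof}

We fix $N_0$ for the rest of the paper. The number $\delta\leq\min\{\delta_0,1/N_0\}$ will be decreased finitely many times, in ways which depend only on $\beta$.

\begin{definition}
Let $s_*\in(-\delta,\delta)^{r+1}$. A \emph{positive JN class} for $s_*$ is an integral solution $n$ of \eqref{JN} with $\max_in(h_i)\geq N_0$. A \emph{negative JN class} is an integral solution with $\min_in(h_i)\leq-N_0$.
\end{definition}

\begin{remark}\label{monotone}
By Lemma \ref{estimates}(1), a positive JN class for $s_*$ is positive on every $h_i$. It is therefore a positive JN class for each $s'_*\in(-\delta,\delta)^{r+1}$ with $s_i'\leq s_i$ for all $i$.
\end{remark}

\begin{lemma}\label{easy}
Suppose that $\delta$ is sufficiently small, and let $O$ be an orthant. If $w_-(O)\geq2$, then every $s_*\in O$ has a positive JN class. If $w_+(O)\geq2$, then every $s_*\in O$ has a negative JN class.
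\end{lemma}

\begin{proof}
Suppose that $w_-(O)\geq2$. Set $p_i=\epsilon_i-1$ if $s_i>0$ on $O$, and $p_i=\epsilon_i$ otherwise. By \eqref{relations}, $\sum w_ip_i=w_-(O)-2\geq0$. Decrease $p_0$ until this sum is zero. There is then an integral class $n$ with $n(\lambda_i)=p_i$ for all $i$, and after adding a multiple of $\theta$ we have $n(h_i)\geq N_0$ for all $i$. This class satisfies \eqref{JN} on $O$ once $\delta\max_in(h_i)\leq1$. It depends only on the signs defining $O$, so one $\delta$ serves for all orthants.

For the second statement, set $p_i=\epsilon_i-1$ if $s_i<0$ on $O$ and $p_i=\epsilon_i$ otherwise. Argue in the same way, this time subtracting a large multiple of $\theta$.
\end{proof}

\section{From Jankins--Neumann classes to foliations}\label{foliations}

We use the following converse to the Eliashberg--Thurston approximation theorem.

\begin{theorem}[Massoni \cite{Ma1}; see also {\cite[\S4]{Ma2}}]\label{massoni}
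Let $X$ be a smooth volume-preserving vector field on a closed, connected, oriented $3$-manifold. Suppose that there are a positive contact form $\alpha_+$ and a negative contact form $\alpha_-$ with $\alpha_\pm(X)>0$. Then there is a co-oriented taut $C^0$-foliation transverse to $X$.
\end{theorem}

\subsection{Extending the flow}
Fix a rational $s_*\in(-\delta,\delta)^{r+1}$ and write $W=W(s_*)$. Let $s_i=b_i/a_i$ in lowest terms, with $a_i>0$. Extend the collar coordinates so that the complement of the core in the $i$th filling torus is $\{\rho\geq0\}$, and put
$$\zeta=e^{-2\pi(\rho+\mathrm ix)/a_i},\qquad\tau=y-s_ix.$$
These functions are unchanged by the translation $(x,y)\mapsto(x+a_i,y+b_i)$. They identify the filling torus with the quotient of $D^2\times\R$ by a map which rotates $\zeta$ and translates $\tau$. We use them as smooth coordinates near the core. There the orientation is $d\tau\wedge dA$, where $dA$ is the area form of the $\zeta$-plane.

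Extend $X$ by $w_i^{-1}\partial_y=w_i^{-1}\partial_\tau$. Extend $\omega$ as $g(\rho)\,d\rho\wedge dx$, with $g>0$ chosen so that $\omega=dA$ near the core. Then $X$ and $\omega$ are smooth and nowhere zero on $W$, with $d\omega=0$ and $\iota_X\omega=0$. Thus $X$ preserves a volume form, and the cores are closed orbits.

\subsection{Contact structures transverse to the flow}

\begin{proposition}\label{contact}
If $s_*$ has a positive, respectively negative, JN class, then $W$ has a positive, respectively negative, contact form $\alpha$ with $\alpha(X)>0$.
\end{proposition}

\begin{proof}
Let $n$ be the class, and let $\pm$ denote its sign. We first construct a $1$-form $\eta$ on $W$ with $\eta(X)=0$ and $\pm\eta\wedge d\eta>0$ away from the cores.

As $n$ is integral, there is a smooth map $u:M\to U(1)$ with $du=2\pi\mathrm i\,u\,\nu_n$. On $M$ set $\eta=\re(u\psi)$. Then
$$d\eta=-2\pi\,\nu_n\wedge\im(u\psi)+\re(u\,d\psi).$$
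The $2$-form $\re(u\psi)\wedge\im(u\psi)=\re\psi\wedge\im\psi$ has $X$ in its kernel, so
$$\eta\wedge d\eta=2\pi\,\nu_n(X)\,\Omega+\re(u\psi)\wedge\re(u\,d\psi).$$
By \eqref{C0} and Lemma \ref{estimates}(1), $\pm\eta\wedge d\eta>0$ on $M$.

Fix $i$, and put $p=n(\lambda_i)-\epsilon_i$ and $q=n(h_i)$. Then $\pm q>0$, and \eqref{JN} says that $p+s_iq<0$. By \eqref{psi}, in the collar of $T_i$ we have
$$u\psi=u_0\,f_i(\rho)\,e^{2\pi\mathrm i(px+qy)}(d\rho+\mathrm i\,dx)$$
for a unit constant $u_0$. Use this formula to define $u\psi$ and $\eta$ on $\{\rho\geq0\}$, extending $f_i$ to a nowhere zero function which is a constant multiple of $e^{2\pi(p+s_iq)\rho}$ for large $\rho$. A direct calculation gives
$$\eta\wedge d\eta=2\pi q\,f_i^2\;d\rho\wedge dx\wedge dy,$$
which has the required sign. Since $px+qy=(p+s_iq)x+q\tau$, near the core we have
$$\eta=\re\bigl(B\,e^{2\pi\mathrm iq\tau}\zeta^k\,d\zeta\bigr),\qquad k=-(pa_i+qb_i)-1,$$
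for a constant $B\neq0$. Now $pa_i+qb_i$ is a negative integer, so $k\geq0$. Thus $\eta$ extends smoothly over the core, and $\eta(X)=0$ everywhere.

Next we tilt $\eta$. Write $\zeta=\varrho e^{\mathrm i\vartheta}$. Using a partition of unity, choose a $1$-form $\sigma$ on $W$ with $\sigma(X)>0$ which equals $d\tau\pm\varrho^2d\vartheta$ near each core. Set $\alpha=\eta+\varepsilon\sigma$ with $\varepsilon>0$, so that $\alpha(X)>0$. Near a core $d\eta$ is divisible by $d\tau$, and we find
\begin{align*}
\eta\wedge d\eta&=2\pi q|B|^2\varrho^{2k}\,d\tau\wedge dA,&\sigma\wedge d\sigma&=\pm2\,d\tau\wedge dA,\\
|\sigma\wedge d\eta|&\leq2\pi|qB|\,\varrho^{k+1}\,d\tau\wedge dA,&\eta\wedge d\sigma&=0.
\end{align*}
Therefore
$$\pm\,\alpha\wedge d\alpha\geq\bigl(2\pi|q||B|^2\varrho^{2k}+2\varepsilon^2-2\pi|qB|\,\varepsilon\varrho^{k+1}\bigr)\,d\tau\wedge dA.$$
Since $2\varepsilon\varrho^{k+1}\leq\varrho\,(\varrho^{2k}+\varepsilon^2)$, the right-hand side is positive on an open neighbourhood of the cores which does not depend on $\varepsilon$. On the compact complement of this neighbourhood $\pm\eta\wedge d\eta>0$, and so $\pm\alpha\wedge d\alpha>0$ there when $\varepsilon$ is small.
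\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}$(1)$]
The vector field $X$ on $W$ does not depend on the JN class. Apply Proposition \ref{contact} to both classes, and then Theorem \ref{massoni}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{signs}]
The first statement follows from Lemma \ref{easy} and Theorem \ref{criterion}(1). For the second, the mapping torus of $f$ is the manifold $M$ associated to a pure braid, so every $w_i$ is $1$. The open book is its filling along the slopes $[h_i+(c_i\pm k_i)\lambda_i]$, where the integers $c_i$ depend only on $f$ and the sign is the same for all $i$. Thus $s_i=1/(c_i\pm k_i)$, and the first statement applies.
\end{proof}

\section{From L-spaces to Jankins--Neumann classes}\label{lspaces}

\subsection{The Alexander polynomial of $M$}
Let $\Delta_M\in\Z[H_1(M)]$ be the multivariable Alexander polynomial. Let $\mathcal D\subset H_1(M)$ be the finite set of differences of two elements of its support. Set
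$$\kappa=\sum_i\epsilon_ih_i\in H_1(M).$$

\begin{lemma}\label{adjunction}
If $d\in\mathcal D$, then either $d=\kappa$ or $\theta(\kappa-d)\geq1$.
\end{lemma}

\begin{proof}
Let $n$ be an integral class with $\nu_n(X)>0$ on $M$. Then $\nu_n$ defines a fibration of $M$. Its fibre $F$ has no disk or sphere components, because $\partial M$ is disconnected. Projection along $X$ identifies $TF$ with the restriction to $F$ of $\ker dt$, which is trivialised by $dz$. In this trivialisation the outward normal $\partial_\rho$ has winding number $-\epsilon_i$ along $\lambda_i$ and $0$ along $h_i$. Summing over $\partial F$ gives
$$\chi(F)=-\sum_i\epsilon_i\,n(h_i)=-n(\kappa).$$
Since $b_1(M)\geq2$, the Alexander norm $\max_{d\in\mathcal D}n(d)$ is at most the Thurston norm of $n$ \cite[Theorem 1.1]{Mc}. Hence $n(\kappa-d)\geq0$. By homogeneity and continuity this holds for all real classes $n$ in a neighbourhood of $\theta$. As $H_1(M)$ is torsion free, the lemma follows.
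\end{proof}

\subsection{Some background results on L-spaces}
Let $Y$ be a rational homology solid torus. Fix an epimorphism $\phi:H_1(Y)\to\Z$, and let $\iota:H_1(\partial Y)\to H_1(Y)$ be induced by inclusion. The Turaev torsion $\mathcal T(Y)$ lies in the total ring of fractions of $\Z[H_1(Y)]$, and is defined up to sign and translation. Let $\mathcal T_+$ be its expansion as a series on whose support $\phi$ is bounded below. We choose the sign so that the coefficient of $g$ in $\mathcal T_+$ is $1$ whenever $\phi(g)$ is large. Let $S\subset H_1(Y)$ be the support of $\mathcal T_+$.

\begin{theorem}[Rasmussen--Rasmussen {\cite[\S1]{RR}}]\label{RR}
Suppose that $Y$ has at least two L-space filling slopes. Then one of the following holds.

$(1)$ Every rational slope other than the rational longitude is an L-space slope.

$(2)$ The L-space slopes are the rational points of a non-degenerate closed arc of slopes. Each endpoint of this arc is represented by a class $a\in H_1(\partial Y)$, not necessarily primitive, such that $\phi(\iota(a))>0$ and $\iota(a)=g-g'$ for some $g\notin S$ and $g'\in S$.
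\end{theorem}

Now fix $j$ and rational numbers $s_i\in(-\delta,\delta)$ for $i\neq j$. Let $Y$ be obtained from $M$ by performing these $r$ fillings, so that $\partial Y=T_j$. By Lemma \ref{estimates}(2), $Y$ is a rational homology solid torus. Regarding $\phi$ as a class on $M$, the same lemma lets us choose its sign so that $\phi(h_i)>0$ for all $i$.

\begin{lemma}\label{lift}
Suppose that Theorem \ref{RR}$(2)$ holds for $Y$, and let $a=q_j\lambda_j+t_jh_j$ represent an endpoint as described there. Then there are integers $q_i,t_i$ for $i\neq j$ such that $t_i>s_iq_i$ for $i\neq j$ and
$$\sum_{i=0}^r(q_i\lambda_i+t_ih_i)\in\mathcal D.$$
\end{lemma}

\begin{proof}
For $i\neq j$ we have $\phi(\lambda_i+s_ih_i)=0$, so for all integers $q,t$,
\begin{equation}\label{phi}
\phi(q\lambda_i+th_i)=(t-s_iq)\,\phi(h_i).
\end{equation}
In particular $\phi$ is non-zero on the class $c_i\in H_1(Y)$ of the $i$th core. Orient the core so that $\phi(c_i)>0$.

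Since $H_1(M)$ is free of rank at least $2$, the Turaev torsion of $M$ is $\Delta_M$. Let $\overline\Delta$ be its image in $\Z[H_1(Y)]$. After adjusting $\Delta_M$ by a unit, the Dehn filling formula for torsion \cite[Chapter VII, \S1]{Tu} reads
$$\mathcal T(Y)=\overline\Delta\,\prod_{i\neq j}(1-[c_i])^{-1}.$$
Let $\mathcal T_-$ be the expansion of $\mathcal T(Y)$ as a series on whose support $\phi$ is bounded above. Then
$$\mathcal T_+=\overline\Delta\,\prod_{i\neq j}\Bigl(\sum_{k\geq0}[kc_i]\Bigr),\qquad\mathcal T_-=\overline\Delta\,\prod_{i\neq j}\Bigl(-\sum_{k\geq1}[-kc_i]\Bigr).$$

Choose $v\in H_1(Y)$ with $\phi(v)=1$. By our normalisation, $\mathcal T(Y)$ differs from $(1-[v])^{-1}\sum_{\phi(g)=0}[g]$ by an element of $\Z[H_1(Y)]$. Consequently $\mathcal T_+-\mathcal T_-$ is the formal sum of all the elements of $H_1(Y)$. Every element outside $S$ therefore lies in the support of $\mathcal T_-$.

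Now write $\iota(a)=g-g'$ with $g\notin S$ and $g'\in S$. The two expansions show that there are integers $k_i\geq1$ for which $\iota(a)+\sum_{i\neq j}k_ic_i$ is the image of some $d\in\mathcal D$. The kernel of $H_1(M)\to H_1(Y)$ is generated by the filling slopes. We can therefore lift each $k_ic_i$ to a class $q_i\lambda_i+t_ih_i\in H_1(T_i)$ in such a way that the sum in the statement equals $d$. Finally $t_i>s_iq_i$ by \eqref{phi}.
\end{proof}

\subsection{Segments containing L-spaces}
A \emph{segment} in an orthant $O$ is a non-empty intersection of $O$ with a line parallel to a coordinate axis whose fixed coordinates are rational.

\begin{proposition}\label{segment}
Suppose that $\delta$ is sufficiently small. Let $O$ be an orthant with $w_-(O)\leq1$, and let $I\subset O$ be a segment on which at least two rational points yield L-spaces. Then for rational $s_*\in I$, the manifold $W(s_*)$ is an L-space if and only if $s_*$ has no positive JN class.
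\end{proposition}

\begin{proof}
We have $w_+(O)\geq m\geq2$, so each point of $O$ has a negative JN class by Lemma \ref{easy}. Hence a rational point of $O$ with a positive JN class yields a manifold with a co-oriented taut foliation (Theorem \ref{criterion}(1)), and such a manifold is not an L-space \cite{OS1, Bo, KR}. It remains to find a positive JN class at each rational point of $I$ which does not yield an L-space.

Let $j$ be the coordinate which varies along $I$. We use it to identify $I$ with $(0,\delta)$ or $(-\delta,0)$. Let $Y$ and $\phi$ be as above, and set
$$\ell(s)=\phi(\lambda_j+sh_j).$$
This function is strictly increasing and vanishes at the rational longitude of $Y$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $s\in I$ yields an L-space, then $\ell(s)>0$.}

Certainly $\ell(s)\neq0$. The $r$ functionals $n\mapsto n(\lambda_i+s_ih_i)$, $i\neq j$, are linearly independent by Lemma \ref{estimates}(2). So some integral class $n$ satisfies the inequalities \eqref{JN} with $i\neq j$. If $\ell(s)<0$, then $n+R\phi$ is a positive JN class at $s$ for every large integer $R$, which is impossible.

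\smallskip
If Theorem \ref{RR}(1) holds, Step 1 shows that $\ell\geq0$ on the open interval $I$, and hence that $\ell>0$ there. Then every rational point of $I$ yields an L-space and we are done. Assume therefore that the L-space slopes of $Y$ are the rational points of a closed arc $\mathcal L$, as in Theorem \ref{RR}(2).

\smallskip
\noindent\textbf{Step 2.} \emph{If $s_j\in I$ is an endpoint of $\mathcal L$, then every $s\in I$ with $s<s_j$ has a positive JN class.}

Take $q_i,t_i$ as in Lemma \ref{lift}, and let $d\in\mathcal D$ be the sum appearing there. We have $t_j=s_jq_j$ and $q_j\ell(s_j)>0$. The endpoint $s_j$ is itself an L-space slope, so $q_j>0$ by Step 1. Since $t_j$ is an integer and $0<|s_j|<\delta$, it follows that
\begin{equation}\label{large}
q_j>1/\delta.
\end{equation}

We now correct the sum from $d$ to $\kappa$. If $O$ has a negative coordinate, let $k$ be its index, and otherwise let $k=0$. In both cases $w_k=1$, and $s_i>0$ for all $i\neq k$. Write
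$$\kappa-d=b\,h_k+\sum_il_i\lambda_i,\qquad b=\theta(\kappa-d),$$
taking every $l_i$ to be zero if $d=\kappa$. Put $L=\max_i|l_i|$. There are finitely many pairs $(d,k)$, so we may assume that $L$ is bounded by a constant $L_0$ depending only on $\beta$. Define
$$q_i'=q_i+l_i-Lw_i\ \ \text{for all }i,\qquad t_k'=t_k+b,\qquad t_i'=t_i\ \ \text{for }i\neq k.$$
By \eqref{relations}, $\sum_i(q_i'\lambda_i+t_i'h_i)=\kappa$.

We claim that $t_i'-s_iq_i'\geq t_i-s_iq_i$ for all $i$. For $i\neq k$ the difference between the two sides is $s_i(Lw_i-l_i)\geq0$. For $i=k$ it is $b+s_k(L-l_k)$. This is zero if $d=\kappa$. Otherwise $b\geq1$ by Lemma \ref{adjunction}, so the difference is at least $1-2L_0\delta$, which is positive for small $\delta$. This proves the claim.

Since $\sum_i\bigl(q_i'\lambda_i+(t_i'-\epsilon_i)h_i\bigr)=0$, Lemma \ref{duality} provides an integral class $n$ with $n(h_i)=q_i'$ and $n(\lambda_i)=\epsilon_i-t_i'$. Thus
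$$n(\lambda_i)+s_i\,n(h_i)=\epsilon_i-(t_i'-s_iq_i').$$
By the claim this is less than $\epsilon_i$ for $i\neq j$, and at most $\epsilon_j$ for $i=j$. By \eqref{large},
$$n(h_j)>1/\delta-(m+1)L_0,$$
which is at least $N_0$ for small $\delta$. The $j$th inequality therefore becomes strict when $s_j$ is replaced by any $s<s_j$, and $n$ is a positive JN class at such a point.

\smallskip
\noindent\textbf{Step 3.} Suppose that the rational point $s\in I$ does not yield an L-space. As $I$ meets $\mathcal L$, we can move from $s$ within $I$ until we first reach $\mathcal L$, at an endpoint $s_j\in I$. The arc $\mathcal L$ continues beyond $s_j$ on the side opposite to $s$. By Step 2 it contains no rational point of $I$ below $s_j$. Hence $s<s_j$, and Step 2 gives a positive JN class at $s$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}$(2)$]
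The orthant $O$ contains L-space multislopes, so by Corollary \ref{signs} one of $w_\pm(O)$ is at most $1$. The reflection $t\mapsto-t$ carries $M$ to the exterior associated to $\beta^{-1}$. It preserves the $\lambda_i$, reverses the $h_i$, and so replaces $s_*$ by $-s_*$. It leaves \eqref{JN} unchanged and interchanges positive and negative JN classes. The reflected data of \S\ref{flow} give the same constant $N_0$, and we take $\delta$ small enough for both braids. We may therefore assume that $w_-(O)\leq1$.

Every point of $O$ now has a negative JN class. We must show that a rational $s_*\in O$ with no positive JN class yields an L-space. All points below are rational points of $O$. Choose a box $\prod_i(u_i,v_i)\subset O$ consisting of L-space multislopes.

First we show that every $s'_*$ with $s_i'>u_i$ for all $i$ yields an L-space. Suppose inductively that this is known under the additional conditions $s_i'<v_i$ for $i\geq j$; the case $j=0$ holds by the choice of the box. Consider a point which satisfies these additional conditions only for $i>j$. The segment through it in the $j$th direction contains infinitely many L-space multislopes with smaller $j$th coordinate. They have no positive JN class, so by Remark \ref{monotone} neither does our point. It yields an L-space by Proposition \ref{segment}, which completes the induction.

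Now let $s_*$ have no positive JN class. We claim that for $0\leq j\leq r+1$, every $s'_*$ with
$$s_i'=s_i\quad(i<j),\qquad s_i'>\max\{u_i,s_i\}\quad(i\geq j)$$
yields an L-space. The case $j=0$ has just been proved. If the claim holds for $j$, then a point satisfying the conditions for $j+1$ lies on a segment in the $j$th direction containing infinitely many L-space multislopes. Its coordinates are at least those of $s_*$, so it has no positive JN class by Remark \ref{monotone}. Proposition \ref{segment} shows that it yields an L-space. The case $j=r+1$ says that $W(s_*)$ is an L-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) implies statement (2) by \cite{OS1, Bo, KR}. The converse follows from the two parts of Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twist}]
The orthant in question has $w_-=1$ and $w_+=m$. Fix a rational $s_1\in(0,\delta)$. For $k>0$, the manifold $W(-1/k,s_1)$ is obtained by surgery with coefficient $e-1/s_1+km^2$ on the closure of $\beta\Delta^{2k}$. By Seifert's algorithm, the genus $g$ of this knot satisfies $2g-1\leq km(m-1)+C$, with $C$ independent of $k$. For large $k$ the coefficient therefore exceeds $2g-1$, and the surgery is an L-space provided that the knot has some positive L-space surgery \cite{OS2}. So the segment $(-\delta,0)\times\{s_1\}$ contains infinitely many L-space multislopes. By Proposition \ref{segment}, Lemma \ref{easy} and Theorem \ref{criterion}(1), statements (1) and (2) are each equivalent to the existence of a positive JN class.

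In $H_1(M)$ we have $\lambda_0=-m\lambda_1$ and $h_1=mh_0-e\lambda_1$. An integral class $n$ is determined by the two arbitrary integers $N=n(h_0)$ and $A=-n(\lambda_1)$. Then $n(\lambda_0)=mA$ and $n(h_1)=mN+eA$, so \eqref{JN} consists of the two inequalities in (3). If $n$ is a positive JN class, then $N>0$ and $mN+eA>0$ by Lemma \ref{estimates}(1), and the second inequality gives $A\geq0$. Conversely, if (3) holds then $N>1/\delta\geq N_0$, so $n$ is a positive JN class.
\end{proof}

\section{Examples and remarks}\label{examples}

\begin{example}\label{trivial}
For the trivial braid, $M=P\times S^1$ and each $h_i$ is the class of the Seifert fibre. Put $N=n(h_0)$ and $t_i=\epsilon_i-n(\lambda_i)$. For $N>0$, the system \eqref{JN} asks for integers $t_0,\ldots,t_m$ with
$$t_0+\cdots+t_m=m-1,\qquad s_i<t_i/N.$$
When $m=2$ this is the Jankins--Neumann condition in the form given by Calegari and Walker \cite{CW}. For a general braid, the linking numbers of the strands shift the denominators $n(h_i)$ relative to one another.
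\end{example}

\begin{example}
Let $\beta$ be a $1$-bridge braid whose closure is a knot. Adding full twists produces further $1$-bridge braids, and for large $k$ the closure of $\beta\Delta^{2k}$ has a positive L-space surgery \cite{GLV}. So Corollary \ref{twist} applies. The manifolds involved are surgeries on knots in the lens spaces obtained by filling the axis.

When $s_0=-1/k$ the lens space is $S^3$. Taking $A=0$ and $N=k+1$, we obtain foliations for $0<s_1<1/(m(k+1))$, that is, for all surgery coefficients less than
$$e+km(m-1)-m.$$
For large $k$ the braid $\beta\Delta^{2k}$ is positive and this number is $2g-1$, as expected. These particular fillings belong to the setting of \cite{Kr, Nie}.
\end{example}

\begin{remark}
The proof of Proposition \ref{contact} uses the smallness of $s_*$ only to ensure that $\pm\nu_n(X)>C_0$. Any two integral solutions of \eqref{JN} with this property, one of each sign, give a foliation, whatever the rational multislope. In Proposition \ref{segment}, smallness is what forces the class supplied by the torsion to be large, through \eqref{large}. Far from the fibre multislope the corresponding plane field need not turn monotonically about $X$, and a further idea is required.
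\end{remark}

\end{document}
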